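\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\newcommand{\proofof}[1]{\medskip\noindent{\bf Proof of #1.}\ }
\newcommand{\step}[1]{\smallskip\noindent{\it #1}\ }
\newcommand{\qed}{\hfill$\Box$}

\title{Sharp bounds for sub-matrices of log-concave random matrices and the Restricted Isometry Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be an isotropic log-concave $n\times N$ random matrix. We show that
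all its sub-matrices with $k$ rows and $m$ columns have operator norm at most
$C(\sqrt m\log(eN/m)+\sqrt k\log(en/k))$, with an exponential tail. Both the
threshold and the tail are optimal, and neither independence nor
unconditionality is assumed. The estimate comes from a Chevet type inequality
for centered random matrices which satisfy a Poincar\'e inequality. For
independent rows we deduce the optimal order of the restricted isometry
constant.
\end{abstract}

\noindent{\bf Introduction}
\smallskip

This note removes both logarithmic losses from the main theorem of Adamczak,
Lata{\l}a, Litvak, Pajor and Tomczak-Jaegermann \cite{note} on sub-matrices of
log-concave random matrices, and extends it to matrices with dependent rows.
We first state the results. Complete proofs are given in the last section.

The question has its origin in Compressed Sensing. A vector $y\in\R^N$ with few
non-zero coordinates is observed through $n$ linear measurements, the rows of a
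matrix $\Gamma$, and has to be recovered from $\Gamma y$. Cand\`es and Tao
\cite{CT} showed that $\ell_1$-minimization succeeds when a multiple of $\Gamma$
is close to an isometry on sparse vectors. One would like to know how many
random measurements guarantee this.

We write $\la\cdot,\cdot\ra$ and $|\cdot|$ for the Euclidean scalar product and
norm, and $B_2^d$ for the unit ball of $\R^d$. For matrices and operators these
symbols refer to the Hilbert--Schmidt structure, while $\|\cdot\|$ is the
operator norm and $\|\cdot\|_1$ the nuclear norm. For a finite set, $|\cdot|$ is
the cardinality. For a random vector or matrix $u$ we put
$\Var u=\E|u-\E u|^2$. The set of unit vectors of $\R^N$ with at most $m$
non-zero coordinates is $U_m=U_m(\R^N)$. The letters $C,C_1,c$ stand for positive
absolute constants, which may change from line to line.

For an $n\times N$ matrix $\Gamma$ and integers $1\le k\le n$, $1\le m\le N$, let
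\[
\delta_m(\Gamma/\sqrt n)=\sup_{y\in U_m}\Big|\frac1n|\Gamma y|^2-1\Big|,
\qquad
\Gamma_{k,m}=\sup_{x\in U_k(\R^n),\ y\in U_m(\R^N)}\la x,\Gamma y\ra .
\]
The first quantity is the parameter of the Restricted Isometry Property (RIP).
The second is the largest operator norm of a $k\times m$ sub-matrix. It controls
the first through a truncation argument which goes back to Bourgain \cite{B}.

A random matrix is called isotropic log-concave if, as a vector in $\R^{nN}$, it
has mean zero, identity covariance and a log-concave density. This class
contains all matrices with independent isotropic log-concave rows or columns.
A basic example is the {\em exponential matrix}, whose entries are independent
symmetric exponential variables of variance one. For it $\E\Gamma_{k,m}$ is of
the order
\[
\lambda_{k,m}=\sqrt m\log(eN/m)+\sqrt k\log(en/k).
\]

For independent columns and $k=n$, sharp bounds were found in \cite{ALPT}.
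Independent rows were treated in \cite[Theorem 7]{note}, with proofs in
\cite{tail}. There it is shown that for $n\le N$ and $t\ge1$,
\begin{equation}\label{old}
\PP(\Gamma_{k,m}\ge Ct\tilde\lambda)\le\exp\big(-t\tilde\lambda/\sqrt{\log(3m)}\big),
\end{equation}
where $\tilde\lambda=\sqrt{\log\log(3m)}\sqrt m\log(eN/m)+\sqrt k\log(en/k)$.
The same iterated logarithm appears in the resulting condition for the RIP.

In \cite{chevet} the bound $\E\Gamma_{k,m}\le C\lambda_{k,m}$ was proved for
{\em unconditional} isotropic log-concave matrices (see also \cite{MP}), and its
validity for general ones was recorded as open. That proof uses a Chevet type
inequality with exponential vectors in place of Gaussian ones, and the same
paper shows that this inequality fails without unconditionality. The later
Chevet type bound of \cite{LS} for log-concave matrices also assumes
unconditionality.

Our starting point is the recent solution of the
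Kannan--Lov\'asz--Simonovits (KLS) conjecture. Say that a square integrable
random vector $X$ in a Euclidean space {\em satisfies} (P) if
\begin{equation}
\E X=0\quad\mbox{and}\quad \Var g(X)\le\E|\nabla g(X)|^2
\quad\mbox{for all Lipschitz } g\in C^1. \tag{P}
\end{equation}
Bizeul, Klartag and Lehec \cite[Theorem 1.1]{BKL}, using a criterion of Song and
Zhang, proved the following. Other proofs are in \cite{SZ} and \cite{BK}.

\medskip
\noindent{\bf KLS theorem.} {\it There is an absolute constant $c>0$ such that
$cX$ satisfies {\rm(P)} for every isotropic log-concave vector $X$, in every
dimension.}
\medskip

This theorem gives exponential concentration of $\Gamma_{k,m}$ around its mean,
and so removes the factor $\sqrt{\log(3m)}$ from (\ref{old}) at once. The
difficulty which remains is to estimate the mean. Together with the Gaussian
comparison of Eldan and Lehec \cite{EL}, the KLS theorem yields
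\[
\E\Gamma_{k,m}\le C\sqrt{\log(enN)}\,
\big(\sqrt{m\log(eN/m)}+\sqrt{k\log(en/k)}\big).
\]
This loses an unbounded factor already for the operator norm, $k=n$ and $m=N$.
We prove that (P) alone implies $\E\Gamma_{k,m}\le C\lambda_{k,m}$. The KLS
theorem is needed only to know that log-concave matrices satisfy (P) after
scaling.

The proof replaces the point at which a random maximum is attained by a random
probability measure on almost maximal points. We choose this measure by solving
a penalized problem, so that it depends smoothly on the matrix. Then (P) forces
its second moments to be nearly deterministic, and a centered matrix has small
correlation with a nearly deterministic one. Three ingredients are borrowed.
Smoothing a maximum by entropy is classical. The trace of the square root was
used as a matrix penalty by Allen-Zhu, Liao and Orecchia \cite{ALO}, in their
approach to the barrier method of \cite{BSS}. Fixing the law of the maximizing
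point goes back to Fernique \cite{F}, and was recently used for log-concave
vectors in \cite{Z}.

\medskip
\noindent{\bf Main results}
\smallskip

Our main result is the sharp estimate of $\Gamma_{k,m}$ in Theorem~\ref{main}.
We reach it through several statements about vectors and matrices satisfying (P).
For a finite set $V$ let $\Delta(V)$ be the simplex of probability measures
$\mu=(\mu_v)_{v\in V}$. The first statement says that the variance of a
parameter attached to a random measure can be reduced at a small cost.

\begin{lemma}\label{stab}
Let $X$ satisfy {\rm(P)}, let $h\ge1$, and let $f_v$, $v\in V$, be $1$-Lipschitz
functions, where $|V|\le e^h$. Let $K\subset\Delta(V)\times\R^D$ be a compact
convex set which projects onto $\Delta(V)$, and let $\Psi$ be a continuous convex
function on $K$. For a random element $(\mu,u)$ of $K$ put
\[
J(\mu,u)=\E\Big(\sum_v\mu_vf_v(X)-\Psi(\mu,u)\Big).
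\]
Then for every such $(\mu,u)$ and every integer $\ell\ge1$ there is a random
element $(\mu',u')$ of $K$ with
\[
\Var u'\le4^{-\ell}\Var u,\qquad J(\mu',u')\ge J(\mu,u)-\sqrt{2h\ell}.
\]
\end{lemma}

For $V\subset B_2^d$ put $Z(\mu)=\sum_v\mu_v\,vv^\top$. If $A$ is a symmetric
random matrix satisfying (P), then Lemma~\ref{stab} with $u=Z(\mu)$ bounds
$\E\max_{v\in V}\la Av,v\ra$ by $C\sqrt{h\log(ed)}$. We need $d/h$ in place of
$d$, so the first $\log h$ reductions of the variance must be made more cheaply.
This is done in the next theorem, which uses the matrix structure.

\begin{theorem}\label{spectral}
Let $A$ be a symmetric $d\times d$ random matrix satisfying {\rm(P)}. Let
$V\subset B_2^d$ with $|V|\le e^h$, and let $\mu^0$ be a random element of
$\Delta(V)$. Let $0<\beta\le\lambda$ and $0<\rho\le\lambda^2$. Then there is a
random element $\mu$ of $\Delta(V)$ such that $\Var Z(\mu)\le1/\rho$ and
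\[
\E\la A,Z(\mu)\ra\ge\E\la A,Z(\mu^0)\ra-\frac h\beta-C\lambda
-C\beta\log\Big(e+\frac d{\beta\lambda}\Big).
\]
If $\|\E Z(\mu^0)\|\le1/\rho$, the last term may be omitted.
\end{theorem}

The bounds that follow are expressed through the function
\[
\omega(h,d)=\sqrt{h\log(e+d/h)},\qquad h,d>0.
\]

\begin{corollary}\label{square}
Let $A$ be a symmetric $d\times d$ random matrix satisfying {\rm(P)}, let $h\ge1$,
and let $V\subset B_2^d$ with $|V|\le e^h$. Then
$\E\max_{v\in V}\la Av,v\ra\le C\omega(h,d)$.
\end{corollary}

For a rectangular matrix, each of the two cardinalities has to be paired with its
own dimension. This takes another application of Theorem~\ref{spectral} and two
applications of Lemma~\ref{stab}.

\begin{theorem}\label{finite}
Let $\Gamma$ be an $n\times N$ random matrix satisfying {\rm(P)}. Let $p,q\ge1$,
and let $S\subset B_2^n$, $T\subset B_2^N$ with $|S|\le e^p$, $|T|\le e^q$. Then
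\[
\E\max_{x\in S,\,y\in T}\la x,\Gamma y\ra\le C\big(\omega(p,n)+\omega(q,N)\big).
\]
\end{theorem}

Talagrand's majorizing measure theorem turns this into a Chevet type inequality
for arbitrary sets. For a bounded set $T\subset\R^d$ containing a non-zero vector,
and a standard Gaussian vector $G$ in $\R^d$, let $r(T)=\sup_{y\in T}|y|$,
$w(T)=\E\sup_{y\in T}|\la G,y\ra|$ and
\[
w^*(T)=w(T)\sqrt{\log\big(e+d\,r(T)^2/w(T)^2\big)}.
\]

\begin{corollary}\label{chev}
If an $n\times N$ random matrix $\Gamma$ satisfies {\rm(P)} or is isotropic
log-concave, then for all such sets $S\subset\R^n$ and $T\subset\R^N$,
\[
\E\sup_{x\in S,\,y\in T}\la x,\Gamma y\ra\le C\big(r(T)\,w^*(S)+r(S)\,w^*(T)\big).
\]
\end{corollary}

In particular $\E\|\Gamma\|\le C(\sqrt n+\sqrt N)$. For $n=1$ the corollary
refines the factor $\sqrt{\log N}$ in the comparison of \cite{EL}. We now turn to
sparse vectors. No relation between $n$ and $N$ is required.

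\begin{theorem}\label{main}
Let $\Gamma$ be an $n\times N$ random matrix which satisfies {\rm(P)} or is
isotropic log-concave. Then $\E\Gamma_{k,m}\le C\lambda_{k,m}$ for all $k\le n$,
$m\le N$. Moreover, for every $t>0$, with probability at least $1-e^{-t}$,
\[
\Gamma_{k,m}\le C\big(\sqrt m\log(eN/m)+\sqrt k\log(en/k)+t\big)
\quad\mbox{for all } k\le n,\ m\le N.
\]
In particular, $\PP(\Gamma_{k,m}\ge Ct\lambda_{k,m})\le\exp(-t\lambda_{k,m})$ for
$t\ge1$.
\end{theorem}

This answers the question from \cite{chevet}. Only the constants can be improved.
Indeed, the exponential matrix satisfies $\E\Gamma_{k,m}\ge c\lambda_{k,m}$
\cite[Section 4]{chevet}, and a single entry of it gives
$\PP(\Gamma_{k,m}\ge t)\ge e^{-\sqrt2t}$.

For independent rows, Theorem~\ref{main} leads to the optimal order of the RIP
parameter.

\begin{theorem}\label{rip}
Let $\Gamma$ be an $n\times N$ matrix whose rows are independent, isotropic and
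log-concave. For $m\le N$ and $t\ge1$, with probability at least $1-2e^{-t}$,
\[
\delta_m(\Gamma/\sqrt n)\le C\left(\sqrt{\frac{m\log(eN/m)+t}n}
+\frac{m\log^2(eN/m)+t^2}n\right).
\]
For the exponential matrix and $2\le m\le N$,
\[
\E\,\delta_m(\Gamma/\sqrt n)\ge c\left(\sqrt{\frac{m\log(eN/m)}n}
+\frac{m\log^2(eN/m)}n\right).
\]
\end{theorem}

Thus, for $0<\theta<1$, we have $\delta_m(\Gamma/\sqrt n)\le\theta$ with
probability at least $1-2\exp(-c\min\{\theta^2n,\sqrt{\theta n}\})$ as soon as
\[
m\log(eN/m)\le c\theta^2n\qquad\mbox{and}\qquad m\log^2(eN/m)\le c\theta n .
\]
For $n\le N$ these conditions follow from $m\log^2(2N/n)\le c(\theta)n$, which is
the condition of \cite[Theorem 8]{note} without the factor $\log\log 3m$. The
dependence on $\theta$ also improves on the unconditional result in
\cite[Section 4]{chevet}, where the first condition carries an additional factor
$\log^2(3/\theta)$.

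\medskip
\noindent{\bf Proofs}
\smallskip

We begin with some standard facts. Property (P) is preserved by linear
contractions and implies that the covariance is at most the identity. Applied
coordinatewise, it gives $\Var g(X)\le\E|Dg(X)|^2$ for vector valued Lipschitz
maps $g\in C^1$, where $Dg$ is the differential. If $g$ is only Lipschitz and
$|Dg|^2\le a$ Lebesgue almost everywhere, then $\Var g(X)\le a$, as one sees by
mollifying $g$. By \cite{GM}, every real $1$-Lipschitz function $g$ satisfies
\begin{equation}\label{conc}
\PP\big(g(X)\ge\E g(X)+t\big)\le Ce^{-ct},\qquad t>0.
\end{equation}

The unit sphere of $\R^d$ has an $\varepsilon$-net of cardinality at most
$(1+2/\varepsilon)^d$, and $|z|\le2\max_x\la x,z\ra$ when $x$ runs over a
$1/2$-net. The function $\omega$ is continuous and strictly increasing in each
variable, and it is unbounded in $h$. Moreover
$\omega(th,d)\le\sqrt t\,\omega(h,d)$ for $t\ge1$, and
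$\omega(h,2d+h)\le C\omega(h,d)$. We write
$\Ent\mu=-\sum_v\mu_v\log\mu_v\in[0,\log|V|]$. Ties in finite maxima are broken by
a fixed order, so that all selections below are measurable.

\proofof{Lemma~\ref{stab}}
Fix $\beta,s>0$ and $b\in\R^D$, and put
$R(\mu,u)=-\beta^{-1}\Ent\mu+\frac s2|u-b|^2$. For a deterministic point $x$, the
strictly concave function
\begin{equation}\label{problem}
\sum_v\mu_vf_v(x)-\Psi(\mu,u)-R(\mu,u)
\end{equation}
has a unique maximizer $(\mu(x),u(x))$ on $K$. All coordinates of $\mu(x)$ are
positive. Otherwise, move a fraction $\varepsilon$ of the way towards a point of
$K$ lying over the uniform measure. The entropy gains a quantity of order
$\varepsilon\log(1/\varepsilon)$, while the other terms, being concave, lose
$O(\varepsilon)$.

Take two points $x,x'$ and put $\eta=\mu(x)-\mu(x')$,
$\bar\mu=(\mu(x)+\mu(x'))/2$ and $\tau_v=f_v(x)-f_v(x')$. The function $R$ is
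differentiable at both maximizers. Adding the two first order optimality
conditions, in which the values of $\Psi$ cancel, we get
\[
s|u(x)-u(x')|^2+\frac1\beta\sum_v\eta_v\log\frac{\mu_v(x)}{\mu_v(x')}
\le\sum_v\eta_v\tau_v .
\]
The logarithmic mean is at most the arithmetic mean, so the sum on the left is at
least $\sum_v\eta_v^2/\bar\mu_v$. By the Cauchy--Schwarz inequality,
$\sum_v\eta_v^2/\bar\mu_v\le\beta^2|x-x'|^2$, hence $\mu(\cdot)$ is continuous.
Since $\eta_v\tau_v-\eta_v^2/(\beta\bar\mu_v)\le\beta\bar\mu_v\tau_v^2/4$, we also have
\[
|u(x)-u(x')|^2\le\frac\beta{4s}\sum_v\bar\mu_v\tau_v^2 .
\]
So $u(\cdot)$ is Lipschitz. Let $x'\to x$ along each coordinate direction and sum
over the directions. Almost everywhere this gives
$|Du|^2\le\frac\beta{4s}\sum_v\mu_v|\nabla f_v|^2\le\frac\beta{4s}$. Therefore
\begin{equation}\label{varu}
\Var u(X)\le\beta/(4s).
\end{equation}

Now let $(\mu^0,u^0)$ be the given random element and $r_j=4^{-j}\Var u^0$. We may
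assume $r_0>0$. Put $J_\beta(\mu,u)=J(\mu,u)+\beta^{-1}\E\Ent\mu$. Given
$(\mu^j,u^j)$ with $\Var u^j\le r_j$, let $(\mu^{j+1},u^{j+1})$ be the maximizer
of (\ref{problem}) for $x=X$, $b=\E u^j$ and $s=\beta/r_j$. Then
$\Var u^{j+1}\le r_{j+1}$ by (\ref{varu}). By maximality,
\[
J_\beta(\mu^{j+1},u^{j+1})\ge J_\beta(\mu^j,u^j)-\frac s2\Var u^j
\ge J_\beta(\mu^j,u^j)-\frac\beta2 .
\]
As $J\le J_\beta\le J+h/\beta$, in $\ell$ steps $J$ decreases by at most
$h/\beta+\ell\beta/2$. Choose $\beta=\sqrt{2h/\ell}$. \qed

\proofof{Theorem~\ref{spectral}}
Let $\nu=\E\mu^0$ and $Z_0=Z(\nu)$. After deleting points from $V$ we may assume
that $\nu_v>0$ for all $v$. For symmetric matrices $M_1,M_2$, we denote by
$M_1\otimes M_2$ the operator $M\mapsto M_1MM_2$ on the space of all $d\times d$
matrices.

\step{Step 1: the penalized problem.}
For $Z\ge0$ with $\tr Z\le1$ put
\[
B=(Z+\lambda^{-2}I)^{1/2},\qquad\varphi(Z)=2\tr(B-\lambda^{-1}I).
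\]
Then $0\le\varphi(Z)\le\lambda\tr Z\le\lambda$. Let $b_i$ be the eigenvalues of $B$.
The gradient of $\varphi$ is $B^{-1}$. In an eigenbasis of $B$, the derivative of
$B$ in a symmetric direction $M$ has entries $M_{ij}/(b_i+b_j)$. Hence
\[
-D^2\varphi(Z)[M,M]=\sum_{i,j}\frac{M_{ij}^2}{b_ib_j(b_i+b_j)}=\la\cK^{-1}M,M\ra,
\qquad\cK=B^2\otimes B+B\otimes B^2 .
\]
For $s>0$ define a strictly convex function on $\Delta(V)$ by
\[
R_s(\mu)=-\frac1\beta\Ent\mu-9\varphi(Z(\mu))+\frac s2|Z(\mu)-Z_0|^2 .
\]
In the relative interior of $\Delta(V)$ it is smooth. Its Hessian, on vectors
$\eta\in\R^V$ with $\sum_v\eta_v=0$, is the positive definite form
\begin{equation}\label{hess}
\cQ(\eta,\eta)=\frac1\beta\sum_v\frac{\eta_v^2}{\mu_v}
+9\la\cK^{-1}Z(\eta),Z(\eta)\ra+s|Z(\eta)|^2 .
\end{equation}
For $\xi\in\R^V$ let $F(\xi)=\max_\mu(\la\mu,\xi\ra-R_s(\mu))$. As in the previous
proof, the maximizer is unique and interior. It is smooth in $\xi$ by the implicit
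function theorem, and it equals $\nabla F(\xi)$.

We now adjust the problem so that the mean of the maximizer is $\nu$. Let
$\xi(A)=(\la Av,v\ra)_{v\in V}$ and consider
\[
\Phi(\alpha)=\E F(\xi(A)+\alpha)-\la\nu,\alpha\ra,\qquad\alpha\in\R^V.
\]
Adding the same number to all $\alpha_v$ does not change $\Phi$. Up to an additive
constant, $\Phi(\alpha)$ is bounded below by
\[
\max_v\alpha_v-\la\nu,\alpha\ra\ge(\min_v\nu_v)(\max_v\alpha_v-\min_v\alpha_v).
\]
So $\Phi$ attains its minimum at some $\alpha$. Then
$\mu^s=\nabla F(\xi(A)+\alpha)$ satisfies $\E\mu^s=\nu$. It follows that $\mu^s$
attains
\begin{equation}\label{value}
\gamma(s)=\max\big\{\E\big(\la A,Z(\mu)\ra-R_s(\mu)\big):\ \E\mu=\nu\big\},
\end{equation}
where the maximum is over random elements of $\Delta(V)$. In particular
$\E Z(\mu^s)=Z_0$ for every $s$. Put $\sigma(s)=\Var Z(\mu^s)$.

\step{Step 2: the derivative of the maximizer.}
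Fix $s$ and the corresponding $\alpha$, and write $\mu=\mu^s$, $Z=Z(\mu^s)$.
Regard $Z$ as a smooth function of an arbitrary $d\times d$ matrix $A$, and let
$\cH$ be its differential. Differentiating the optimality condition gives
$\cH M=Z(\eta)$, where $\eta$ has zero sum and $\cQ(\eta,\eta')=\la M,Z(\eta')\ra$
for all $\eta'$ with zero sum. Thus $\cH$ is symmetric and positive semidefinite,
and
\[
\la\cH M,M\ra=\max_\eta\big(2\la M,Z(\eta)\ra-\cQ(\eta,\eta)\big).
\]
Keeping one term of (\ref{hess}) at a time, we obtain
\begin{equation}\label{three}
\cH\le\beta\cG,\qquad\cH\le\cK/9,\qquad\|\cH\|\le1/s,
\end{equation}
where $\la\cG M,M\ra=\sum_v\mu_v\la M,vv^\top\ra^2$. Since $\tr\cG\le1$,
property (P) gives
\begin{equation}\label{crude}
\sigma(s)\le\E|\cH|^2\le\beta/s .
\end{equation}

We need a bound on $s\sigma(s)$ which can be summed over dyadic values of $s$.
Let $(e_i)$ be an orthonormal eigenbasis of $Z_0$ with eigenvalues $a_i$, so that
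$\sum_ia_i\le1$. Let $\pi$ be the orthogonal projection onto the span of those
$e_i$ with $a_i\le\lambda/s$. Put
\[
\Pi=\pi\otimes\pi,\qquad\cH_0=\Pi\cH\Pi,\qquad\zeta=|\pi Z\pi| .
\]
Then
\begin{equation}\label{split}
|\cH|^2\le|\cH_0|^2+2|(I-\Pi)\cH|^2\le|\cH_0|^2+\frac2s\tr\big((I-\Pi)\cH\big).
\end{equation}
The first and third inequalities in (\ref{three}) give
\begin{equation}\label{top}
\tr\big((I-\Pi)\cH\big)
\le2\sum_{i:\,a_i>\lambda/s}\ \sum_{j=1}^d\la\cH(e_ie_j^\top),e_ie_j^\top\ra
\le2\sum_{i:\,a_i>\lambda/s}\min\Big\{\beta\la Ze_i,e_i\ra,\frac ds\Big\}.
\end{equation}

To estimate $\cH_0$, let $z_i=b_i^2-\lambda^{-2}$ be the eigenvalues of $Z$. We have
\[
b_i^2b_j\le(z_i+\lambda^{-2})(\sqrt{z_j}+\lambda^{-1})
\le z_i\sqrt{z_j}+\frac1\lambda\Big(z_i+\frac{z_j}2+\frac3{2\lambda^2}\Big).
\]
Therefore $\cK\le\cK_1+\cK_2$, where
\[
\cK_1=Z\otimes Z^{1/2}+Z^{1/2}\otimes Z,\qquad
\cK_2=\frac3{2\lambda}\big(Z\otimes I+I\otimes Z+2\lambda^{-2}I\otimes I\big).
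\]
Since $|Z^{1/2}|\le1$, we have $|\Pi\cK_1\Pi|\le2\zeta$, and so
$\tr(\cH_0\cK_1)\le2\zeta|\cH_0|$. From $\cH_0\le\beta\Pi\cG\Pi$ and $\beta\le\lambda$
we get
\[
\tr(\cH_0\cK_2)\le\frac{3\beta}\lambda\sum_v\mu_v
\big(\la Z\pi v,\pi v\ra+\lambda^{-2}\big)\le3(\zeta^2+\lambda^{-2}),
\]
because $\sum_v\mu_v\la Z\pi v,\pi v\ra=\tr(Z\pi Z\pi)=\zeta^2$. Now the second
inequality in (\ref{three}) yields
\[
9|\cH_0|^2=9\tr(\cH_0\cH)\le2\zeta|\cH_0|+3(\zeta^2+\lambda^{-2})
\le|\cH_0|^2+4(\zeta^2+\lambda^{-2}).
\]
Hence $|\cH_0|^2\le(\zeta^2+\lambda^{-2})/2$. As $\E Z=Z_0$ and $\pi$ is deterministic,
\[
\E\zeta^2\le\sigma(s)+\sum_{i:\,a_i\le\lambda/s}a_i^2 .
\]
Take expectations in (\ref{split}) and (\ref{top}), use $\sigma(s)\le\E|\cH|^2$,
and move the term $\sigma(s)/2$ to the left. The result is
\begin{equation}\label{scale}
s\sigma(s)\le\frac s{\lambda^2}+\sum_{i:\,a_i\le\lambda/s}sa_i^2
+8\sum_{i:\,a_i>\lambda/s}\min\Big\{\beta a_i,\frac ds\Big\}.
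\end{equation}

\step{Step 3: summation over scales.}
Let $s_j=2^{-j}\lambda\rho$. We sum (\ref{scale}) over $s=s_j$, $j\ge1$, using that
the numbers $a_i$ do not depend on $s$. The first term contributes
$\rho/\lambda\le\lambda$. The second contributes at most $2\lambda\sum_ia_i\le2\lambda$.
In the third, fix $i$ with $a_i>0$. At most $1+\log_2(e+d/(\beta\lambda))$ indices
$j$ satisfy $\lambda/a_i<s_j\le d/(\beta a_i)$. The sum of $d/s_j$ over
$s_j>d/(\beta a_i)$ is at most $2\beta a_i$. Consequently
\begin{equation}\label{sum}
\sum_{j\ge1}s_j\sigma(s_j)\le3\lambda+C\beta\log\Big(e+\frac d{\beta\lambda}\Big).
\end{equation}
If $\|Z_0\|\le1/\rho$, then $a_i\le\lambda/s_j$ for all $i,j$, and the last term
is absent.

Testing (\ref{value}) for $s_{j-1}=2s_j$ with $\mu^{s_j}$ gives
$\gamma(s_{j-1})\ge\gamma(s_j)-s_j\sigma(s_j)/2$. Testing it with $\mu^0$ gives
$\liminf_j\gamma(s_j)\ge\E\la A,Z(\mu^0)\ra$. Therefore
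\[
\E\la A,Z(\mu^{s_0})\ra+\frac h\beta+9\lambda\ \ge\ \gamma(s_0)\ \ge\
\E\la A,Z(\mu^0)\ra-\frac12\sum_{j\ge1}s_j\sigma(s_j).
\]
By (\ref{crude}), $\sigma(s_0)\le\beta/(\lambda\rho)\le1/\rho$. In view of
(\ref{sum}), the measure $\mu^{s_0}$ has the required properties. \qed

\proofof{Corollary~\ref{square}}
Let $\mu^0$ be the unit mass at a maximizing point. Apply Theorem~\ref{spectral}
with $\lambda=\omega(h,d)$, $\beta=h/\lambda$ and $\rho=\lambda^2$. The loss is at
most $C\lambda$. Then apply Lemma~\ref{stab} with $f_v(A)=\la Av,v\ra$,
$K=\{(\mu,Z(\mu)):\mu\in\Delta(V)\}$, $\Psi=0$ and
$\ell=\lceil\log_2(e+d/h)\rceil$. We obtain a random matrix $Z$ with
$\Var Z\le(h/(d\lambda))^2$ and
\[
\E\max_{v\in V}\la Av,v\ra\le\E\la A,Z\ra+C\lambda .
\]
Since $\E A=0$ and $\E|A|^2\le d^2$, we have
$\E\la A,Z\ra\le d\sqrt{\Var Z}\le h/\lambda\le\lambda$. \qed

\proofof{Theorem~\ref{finite}}
Put
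\begin{equation}\label{dil}
A=\frac1{\sqrt2}\begin{pmatrix}0&\Gamma\\ \Gamma^\top&0\end{pmatrix},\qquad
v=\frac1{\sqrt2}\begin{pmatrix}x\\y\end{pmatrix}.
\end{equation}
Then $A$ satisfies (P) and $\la x,\Gamma y\ra=\sqrt2\la Av,v\ra$. So, under the
assumptions of the theorem, Corollary~\ref{square} gives the weaker bound
\begin{equation}\label{weak}
\E\max_{x\in S,\,y\in T}\la x,\Gamma y\ra\le C\omega(p+q,n+N).
\end{equation}

By transposition we may assume that $n\le N$. Applying (\ref{weak}) to $1/2$-nets
of the spheres, we get
\begin{equation}\label{op}
\kappa:=\E\|\Gamma\|\le C\sqrt N .
\end{equation}
Increasing $p$ or $q$, we may also assume that $\omega(p,n)=\omega(q,N)=:\lambda$.
Then $q\le p\le\lambda^2$. Denote the expected maximum in the theorem by $L$. We
must show that $L\le C\lambda$. For a probability measure $\mu$ on a finite subset
of $B_2^n\times B_2^N$ put
\[
W(\mu)=\sum_{x,y}\mu_{x,y}\,xy^\top,\qquad Q(\mu)=\sum_{x,y}\mu_{x,y}\,yy^\top .
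\]

\step{Step 1: removing two deterministic subspaces.}
Let $(\hat x,\hat y)\in S\times T$ be a maximizing pair. Let $E\subset\R^n$ and
$F\subset\R^N$ be spanned by the eigenvectors of $\E\hat x\hat x^\top$ and
$\E\hat y\hat y^\top$, respectively, with eigenvalues greater than $1/q$. Both
dimensions are at most $q$. Writing $P_E$ for the orthogonal projection onto $E$,
put $x'=P_{E^\perp}\hat x$, $y'=P_{F^\perp}\hat y$, $S'=P_{E^\perp}S$ and
$T'=P_{F^\perp}T$. Then
\[
\la\hat x,\Gamma\hat y\ra\le\max_{y\in T}|P_E\Gamma y|
+\max_{x\in S'}|P_F\Gamma^\top x|+\la x',\Gamma y'\ra .
\]
By (\ref{weak}), with a $1/2$-net of the sphere of $E$, the first term has
expectation at most $C\omega(3q,2N)\le C\lambda$. For the second we apply
(\ref{weak}) to the restriction of $\Gamma$ to $F$, an $n\times\dim F$ matrix
satisfying (P), and to a $1/2$-net of the sphere of $F$. This gives the bound
$C\omega(3p,n+p)\le C\lambda$. (If a subspace is trivial, its term vanishes.)

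Let $V$ be the image of $S'\times T'$ under (\ref{dil}), and let $\mu^0$ be the
unit mass at the image $v'$ of $(x',y')$. For $z=(z_1,z_2)\in\R^n\times\R^N$,
\[
\E\la v',z\ra^2\le\E\la x',z_1\ra^2+\E\la y',z_2\ra^2\le|z|^2/q .
\]
So $\|\E Z(\mu^0)\|\le1/q$, and Theorem~\ref{spectral} applies without its last
term, with $h=2p$, $\beta=\lambda$ and $\rho=q$. The matrix $Q(\mu)$ is twice a
diagonal block of $Z(\mu)$. We obtain a random measure $\mu^1$ on $S'\times T'$ with
\[
L\le\E\la\Gamma,W(\mu^1)\ra+C\lambda,\qquad\Var Q(\mu^1)\le4/q .
\]

\step{Step 2: making $Q$ almost deterministic.}
The matrix $Q(\mu)$ depends only on the marginal of $\mu$ on $T'$. Apply
Lemma~\ref{stab} to this marginal of $\mu^1$, with $V=T'$, $h=q$,
$f_y(\Gamma)=\max_{x\in S'}\la x,\Gamma y\ra$, $K$ the graph of $Q$, $\Psi=0$ and
$\ell=\lceil\frac32\log_2(e+N/q)\rceil$. The initial value of $J$ is at least
$\E\la\Gamma,W(\mu^1)\ra$, and the loss is $\sqrt{2q\ell}\le C\lambda$. In the
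resulting measure, pair each $y$ with a point $x\in S'$ attaining $f_y(\Gamma)$.
This gives a random measure $\mu^2$ on $S'\times T'$ with
\[
L\le\E\la\Gamma,W(\mu^2)\ra+C\lambda,\qquad\Var Q(\mu^2)\le4q^2/N^3 .
\]
Write $Q=Q(\mu^2)$ and $Q_0=\E Q$. The Powers--St{\o}rmer inequality \cite{PS}
states that $|Q^{1/2}-Q_0^{1/2}|^2\le\|Q-Q_0\|_1$ for positive semidefinite
matrices. Hence
\begin{equation}\label{root}
\E|Q^{1/2}-Q_0^{1/2}|^2\le\sqrt{N\Var Q}\le2q/N .
\end{equation}

\step{Step 3: the remaining factor of $W$.}
Let $M_1$ and $M_2$ be the matrices with columns $(\mu^2_{x,y})^{1/2}x$ and
$(\mu^2_{x,y})^{1/2}y$, indexed by $S'\times T'$. Then $W(\mu^2)=M_1M_2^\top$,
$Q=M_2M_2^\top$ and $|M_1|\le1$. The polar decomposition of $M_2^\top$ gives
$W(\mu^2)=u^2Q^{1/2}$ for a random $n\times N$ matrix $u^2$ with $|u^2|\le1$.
(Superscripts on $\mu$ and $u$ are indices.)

Apply Lemma~\ref{stab} to $(\mu^2,u^2)$ with $V=S'\times T'$, $h=2p$,
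$f_{x,y}(\Gamma)=\la x,\Gamma y\ra$, $\ell=\lceil\log_2(e+n/p)\rceil$ and
\[
K=\Delta(V)\times\{u\in\R^{n\times N}:|u|\le1\},\qquad
\Psi(\mu,u)=\kappa\,\|W(\mu)-uQ_0^{1/2}\|_1 .
\]
By (\ref{op}) and (\ref{root}),
\[
\E\Psi(\mu^2,u^2)\le\kappa\,\E|Q^{1/2}-Q_0^{1/2}|\le C\sqrt q\le C\lambda .
\]
The loss in the lemma is $\sqrt{4p\ell}\le C\lambda$. So there is a random element
$(\mu,u)$ of $K$ with $\Var u\le p/n$ and $L\le J(\mu,u)+C\lambda$. Put
$W'=W(\mu)-uQ_0^{1/2}$. Then
\[
J(\mu,u)=\E\la\Gamma Q_0^{1/2},u\ra+\E\big(\la\Gamma,W'\ra-\kappa\|W'\|_1\big).
\]
The matrix $\Gamma Q_0^{1/2}$ is centered and $\E|\Gamma Q_0^{1/2}|^2\le n\tr Q_0\le n$.
So the first term is at most $\sqrt{n\Var u}\le\sqrt p\le\lambda$. Since
$\|W'\|_1\le2$, the second term is at most
$2\E(\|\Gamma\|-\kappa)_+\le2\sqrt{\Var\|\Gamma\|}\le2$. Thus $L\le C\lambda$. \qed

\proofof{Corollary~\ref{chev}}
By the KLS theorem it suffices to consider $\Gamma$ satisfying (P). The quantity
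$w^*(T)=\omega(w(T)^2,Nr(T)^2)$ increases with $T$, so we may assume that $S$ and
$T$ are finite. By homogeneity let $r(S)=r(T)=1$. Then $w(T)^2\ge2/\pi$.

The majorizing measure theorem \cite{T} provides sets $T_j\subset T$, $j\ge0$, with
$|T_j|\le2^{2^j}$, with $T_j=T$ for large $j$, and with
\[
\sum_{j\ge0}2^{j/2}\,{\rm dist}(y,T_j)\le Cw(T)\qquad\mbox{for all }y\in T.
\]
Choose $j_0\ge0$ with $w(T)^2\le2^{j_0}\le2w(T)^2$. Let $D_0=T_{j_0}\cup\{0\}$. For
$j\ge1$ let $D_j$ consist of $0$ and the normalized non-zero elements of
$T_{j_0+j}-T_{j_0+j-1}$. Then $D_j\subset B_2^N$ and $\log|D_j|\le8\cdot2^jw(T)^2$.
Telescoping along nearest points, we can write each $y\in T$ as a finite sum
\[
y=\sum_{j\ge0}t_j2^{-j/2}y_j,\qquad y_j\in D_j,\quad t_j\ge0,\quad
\sum_jt_j\le1+C2^{-j_0/2}w(T)\le C .
\]
Construct sets $D_i'\subset B_2^n$ from $S$ in the same way. The supremum in the
corollary is then at most $C\sup_{i,j}\xi_{ij}$, where
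\[
\xi_{ij}=2^{-(i+j)/2}\max_{x\in D_i',\,y\in D_j}\la x,\Gamma y\ra\ge0 .
\]
Theorem~\ref{finite} and the inequality $\omega(th,d)\le\sqrt t\,\omega(h,d)$ give
$\E\xi_{ij}\le C(w^*(S)+w^*(T))$. By (P), $\Var\xi_{ij}\le2^{-i-j}$. Therefore
\[
\E\sup_{i,j}\xi_{ij}\le\sup_{i,j}\E\xi_{ij}+\Big(\sum_{i,j}\Var\xi_{ij}\Big)^{1/2}
\le C\big(w^*(S)+w^*(T)\big)+2 .
\]
The last term is absorbed, since $w^*(T)\ge\sqrt{2/\pi}$. \qed

\proofof{Theorem~\ref{main}}
Again we may assume (P). Let $S$ be the union of $1/2$-nets of the spheres of all
$k$-dimensional coordinate subspaces of $\R^n$, and define $T\subset\R^N$ likewise
with $m$ in place of $k$. Then $\Gamma_{k,m}\le4\max_{S\times T}\la x,\Gamma y\ra$.
Since $|S|\le(5en/k)^k$ and $|T|\le(5eN/m)^m$, Theorem~\ref{finite} applies with
$p=3k\log(en/k)$ and $q=3m\log(eN/m)$. As $p\ge k$,
\[
\omega(p,n)\le\sqrt{p\log(e+n/k)}\le C\sqrt k\log(en/k),
\]
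and similarly for $\omega(q,N)$. Hence $\E\Gamma_{k,m}\le C\lambda_{k,m}$.

The function $\Gamma\mapsto\Gamma_{k,m}$ is $1$-Lipschitz and
$\lambda_{k,m}\ge\sqrt k+\sqrt m$. By (\ref{conc}), the probability that
$\Gamma_{k,m}\ge\E\Gamma_{k,m}+C_1(\lambda_{k,m}+t)$ for some $k,m$ is at most
\[
Ce^{-cC_1t}\Big(\sum_{j\ge1}e^{-cC_1\sqrt j}\Big)^2 .
\]
For $C_1$ large enough this is at most $e^{-t}$. The last assertion follows on
replacing $t$ by $t\lambda_{k,m}$. \qed

\proofof{Theorem~\ref{rip}}
We use truncation as in \cite{B} and \cite{tail}. Let $Y_1,\ldots,Y_n$ be the rows
of $\Gamma$, and put $h=m\log(eN/m)+t$ and $b=\sqrt{n/h}$. Let $\Lambda$ be the
union of $1/4$-nets of the spheres of all $m$-dimensional coordinate subspaces.
Then $\log|\Lambda|\le4m\log(eN/m)$, and the usual net estimate for quadratic forms
gives
\[
n\,\delta_m(\Gamma/\sqrt n)\le2\max_{y\in\Lambda}\big||\Gamma y|^2-n\big| .
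\]

For $y\in\Lambda$ write $\xi_i=\la Y_i,y\ra^2=\min\{\xi_i,b\}+(\xi_i-b)_+$. We have
$\E\xi_i=1$ and, by log-concavity, $\E\xi_i^2\le C$. By Bernstein's inequality,
\[
\Big|\sum_{i=1}^n\big(\min\{\xi_i,b\}-\E\min\{\xi_i,b\}\big)\Big|
\le C(\sqrt{nh}+bh)=2C\sqrt{nh}
\]
with probability at least $1-2e^{-5h}$. So this holds for all $y\in\Lambda$ with
probability at least $1-e^{-t}$. Also
$\sum_i\E(\xi_i-b)_+\le\sum_i\E\xi_i^2/b\le C\sqrt{nh}$.

It remains to bound $\sum_i(\xi_i-b)_+$. Suppose that exactly $k\ge1$ of the $\xi_i$
exceed $b$. Note that $k\log^2(en/k)\le C\sqrt{nk}$. On the event of
Theorem~\ref{main}, which covers all $k$ at once,
\[
\sum_{i=1}^n(\xi_i-b)_+\le\Gamma_{k,m}^2-kb
\le C\big(m\log^2(eN/m)+t^2\big)+C_1\sqrt{nk}-kb .
\]
Finally $C_1\sqrt{nk}-kb\le C_1^2n/(4b)\le C\sqrt{nh}$. This proves the upper bound.

Now let $\Gamma$ be the exponential matrix and write $\delta=\delta_m(\Gamma/\sqrt n)$.
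Let $e_1$ be the first coordinate vector of $\R^N$, and let $z$ range over the
elements of $U_{m-1}$ orthogonal to $e_1$. Comparing the two vectors
$(e_1\pm z)/\sqrt2\in U_m$, we get $n\delta\ge\sup_z\la\Gamma e_1,\Gamma z\ra$.
The entries of $\Gamma$ can be written as $\sqrt{\eta_{ij}}\,g_{ij}$, with
independent standard exponential $\eta_{ij}$ and standard Gaussian $g_{ij}$. Put
$G=(g_{ij})$. Jensen's inequality in the variables $\eta_{ij}$, followed by
conditioning on $Ge_1$, gives
\begin{align*}
n\,\E\delta&\ge c\,\E\sup_z\la Ge_1,Gz\ra
=c\,\E|Ge_1|\cdot w\big(U_{m-1}(\R^{N-1})\big)\\
&\ge c\sqrt{nm\log(eN/m)} .
\end{align*}
Here we used the standard estimate $w(U_j(\R^d))\ge c\sqrt{j\log(ed/j)}$.

Next choose $y\in U_m$ maximizing $\la Y_1,y\ra$. The other rows are independent of
$y$, so by \cite[Lemma 4.1]{chevet},
\[
n\,\E\delta\ge\E|\Gamma y|^2-n=\E\la Y_1,y\ra^2-1\ge c\,m\log^2(eN/m)-1 .
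\]
The previous estimate gives $n\,\E\delta\ge c$, which absorbs the term $-1$.
Together the two estimates prove the lower bound. \qed

\end{document}
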